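\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}

\title{\bf Gauge Independence of the Electron Dispersion Relation\\
in Finite-Temperature QED at Arbitrary Momentum\\ and to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The retarded electron propagator of QED at temperature $T$ is studied in linear
covariant gauges, with no expansion in the coupling or in $1/T$ and with no
infrared regulator. An exact equation governing its gauge dependence in momentum
space is derived. This equation is used to prove that a change $\xi$ of the gauge
parameter displaces any narrow, isolated singularity moving slower than light by
exactly $-i\xi e^2T/8\pi$, and does not alter its nature. The dispersion relation
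defined by such a singularity, including the effective mass, is therefore gauge
independent to all orders, whatever the momentum. The gauge dependence of the
residue is also found exactly. For massless electrons the terms $(\xi e^2)^n$ in the
$\gamma^0$ part of the propagator are summed in closed form. The sum shows that a
singularity on the light cone can change its nature.
\end{abstract}

\section{Introduction} \label{sec:intro}

A massless electron in a hot plasma acquires the effective mass $M_0=eT/\sqrt8$,
and its dispersion relation is gauge independent to leading order in $T$
\cite{weldon}. Beyond this order the self-energy depends on the gauge parameter
$\xi$, and one has to ask whether the dispersion relation does too.

Mitra \cite{mitra} proved gauge independence at one loop for momenta $k\gg eT$.
At $k=0$ he found that gauge dependence is absent at order $e^2T$, but that a term
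of order $\xi e^4T^2\ln T$ is left in the square of the mass. He suggested that
two loops might cancel it, and that his equation for the gauge dependence might
extend to all orders. Wang \cite{wang} carried the one-loop analysis to $k\sim eT$
and to the imaginary part. A two-loop cancellation of the logarithm at $k=0$ was
reported by Carrington and Mottola \cite{cm}, but the detailed calculation of
Mottola and Sz\'ep \cite{ms} found that gauge dependence persists at two loops in
both the real and the imaginary parts. The resummed mass is known to
next-to-leading order \cite{cgp}, and the hard part of the two-loop self-energy has
recently been computed in a general covariant gauge \cite{hataei}.

The general argument for gauge independence is due to Kobes, Kunstatter and Rebhan
\cite{kkr}. It requires a certain kernel to be free of poles on the mass shell. In
covariant gauges at $T\neq0$ this requirement fails, and the resummed damping rate
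depends on $\xi$ at order $e^2T$ \cite{bks}. An infrared regulator restores the
argument, at the price of a residue which diverges when the regulator is removed
\cite{rebhan}. The same behaviour is seen in the Bloch--Nordsieck approximation
\cite{bi}. The general argument thus does not locate the singularities of the
unregulated propagator, which is the one used in Refs.~\cite{mitra,wang}.

The work closest to ours is that of Zhai \cite{zhai}. He evaluated the
Landau--Khalatnikov--Fradkin (LKF) transformation \cite{lkf} at $T\neq0$ in closed
form, and traced the gauge dependence of the damping rate to the exponential decay
of the LKF factor at large times. This factor is our starting point. A dispersion
relation, however, is defined at fixed momentum. The Fourier integral always
includes the neighbourhood of the light cone, where the large-time form of the
factor is not valid, and we shall see that this region contributes at the same
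order $\xi e^2T$. In fact the LKF transformation has also been used to argue that
the electron spectrum in a medium is gauge dependent \cite{oliva}.

In this paper we separate the contribution of the light cone exactly, and prove
that it cannot affect a singularity moving slower than light. It follows that the
position $\Omega(k)$ of such a singularity obeys
\be
\Omega_\xi(k)=\Omega_0(k)-i\,\frac{\xi e^2T}{8\pi}   \label{eq:main}
\ee
with no correction of any order. The coefficient in (\ref{eq:main}) is the one
known from Refs.~\cite{bks,bi,zhai}. What is new, to our knowledge, is the exact
momentum-space equation (\ref{eq:gov}), the proof that (\ref{eq:main}) is exact at
each momentum, the law (\ref{eq:residue}) for the residue, and the closed form
(\ref{eq:closed}). We do not assume high temperature. Except in the examples, we
allow an electron mass and a chemical potential, from which energies are then
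measured.

Section~\ref{sec:general} fixes the notation and states our regularity assumption.
In Sec.~\ref{sec:lkf} we recall the transformation between covariant gauges, and in
Sec.~\ref{sec:gov} we obtain the equation governing the gauge dependence. Gauge
independence of the dispersion relation is proved in Sec.~\ref{sec:proof}. The
effective mass and the comparison with loop calculations are taken up in
Sec.~\ref{sec:mass}, and Sec.~\ref{sec:concl} gives the conclusions. The longer
steps are carried out in Appendices~\ref{app:R}--\ref{app:closed}.

\section{General Form of the Propagator and the Dispersion Relation}
\label{sec:general}

We work in the rest frame of the medium and write $\beta=1/T$, $r=|\vec x|$. The
momentum points along the third axis, and its component $k$ may have either sign.
With $\rho(t,\vec x)=\langle\{\psi(t,\vec x),\bar\psi(0)\}\rangle$, the full retarded
propagator is
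\be
S(\omega,k)=-i\int d^4x\,\theta(t)\,e^{i\omega t-ikx_3}\rho(t,\vec x).
\ee
For massless electrons the self-energy is $\Sigma=-a\rlap/K-b\rlap/u$
\cite{weldon}, so that
\be
S=\frac{\gamma^0-\gamma^3}{2f(\omega,k)}+\frac{\gamma^0+\gamma^3}{2f(\omega,-k)},
\qquad f=(\omega-k)(1+a)+b .     \label{eq:f}
\ee
An excitation corresponds to a pole or a branch point of $S$, continued from the
upper half-plane, at
\be
\omega=\Omega(k)=\omega_R(k)-\frac{i}{2}\gamma(k).
\ee
As in Ref.~\cite{mitra}, $\omega_R(k)$ is the dispersion relation, $\gamma(k)$ is the
damping rate and $M=\omega_R(0)$ is the effective mass.

It is convenient to smear $\rho$ in time with $h(t)=T/(2\cosh\pi Tt)$, whose Fourier
transform is $1/[2\cosh(\beta\omega/2)]$. Let
\be
V(t,\vec x)=\int_0^\infty dt'\,h(t-t')\rho(t',\vec x),\qquad
\tilde V(t,\vec x)=\int_{-\infty}^0 dt'\,h(t-t')\rho(t',\vec x).
\ee
Then
\be
\hat S(\omega,k)\equiv\frac{S(\omega,k)}{\cosh(\beta\omega/2)}
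=-2i\int d^4x\,e^{i\omega t-ikx_3}\,V(t,\vec x).     \label{eq:Shat}
\ee
The functions $\hat S$ and $S$ have the same singularities for
$|\im\omega|<\pi T$. The imaginary-time propagator
$G(\tau,\vec x)=\langle\psi(\tau,\vec x)\bar\psi(0)\rangle$ is the frequency integral
of $\rho$ with the weight $e^{-\omega\tau}/(1+e^{-\beta\omega})$. Hence
\be
V(t,\vec x)+\tilde V(t,\vec x)=G(\beta/2+it,\vec x).    \label{eq:VG}
\ee

{\it We assume throughout that in each gauge there is an $\eta$, $0\le\eta<T$, such
that}
\be
|V(t,\vec x)|+|\tilde V(-t,\vec x)|\le C\,w(r)\exp\big[\eta\,t_+-2T(r-t)_+\big].
\label{eq:bound}
\ee
Here $x_+=\max(x,0)$, $w(r)=r^{-2}[1+(Tr)^{-1/2}]$, and $C$ denotes a constant which
may change from line to line.

The decay for $r>t$ expresses causality: $\rho$ vanishes for $|t|<r$, and $h$ falls
like $e^{-\pi T|t|}$. The rest of (\ref{eq:bound}) limits the growth at late times
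and at short distances. The free massless propagator, for which
$V=\rlap/\partial\,[h(t-r)/4\pi r]$, satisfies it for every $\eta>0$. The bound leaves
room for the powers of $t$ and of $\ln r$ which perturbation theory produces. It
says nothing about the nature of the mass-shell singularity. It ensures that
(\ref{eq:Shat}) converges for $\eta+|\im k|<\im\omega<2T$.

\section{Full Electron Propagator in a General Linear Covariant Gauge}
\label{sec:lkf}

This section recalls the result of Refs.~\cite{lkf,zhai} and puts it in the form
that we need. The Euclidean photon propagator is
$\delta_{\mu\nu}/P^2+\xi P_\mu P_\nu/P^4$, so that $\xi=0$ is the Feynman gauge. Any
other covariant gauge can serve equally well as the reference gauge, labelled $0$,
if $\xi$ is read as the difference of the gauge parameters.

The term in $\xi$ is generated by adding $\partial_\mu\Lambda$ to $A_\mu$, where
$\Lambda$ is an independent periodic Gaussian field with propagator $\xi/P^4$. The
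fermion determinant is unchanged by this, and the open electron line is multiplied
by $e^{ie[\Lambda(x)-\Lambda(0)]}$. Averaging over $\Lambda$ gives
\be
G_\xi=G_0\exp(-\xi e^2I),\qquad
I=T\sum_n\int\frac{d^3\vec p}{(2\pi)^3}\,\frac{1-e^{iP\cdot x}}{P^4}.
\label{eq:lkf}
\ee
The mode $n=0$ contributes $Tr/8\pi$ to $I$. A mode of frequency
$\omega_n=2\pi nT\neq0$ contributes a constant and the term
$-T e^{i\omega_n\tau-|\omega_n|r}/(8\pi|\omega_n|)$. Summing, we get
\be
I=\frac{1}{16\pi^2}\ln\frac{\sigma^2\,(2\cosh2\pi Tr-2\cos2\pi T\tau)}{(2\pi T)^2}.
\label{eq:I}
\ee
The ultraviolet divergent constant has been absorbed in the wave-function
renormalization, which leaves the scale $\sigma$. This scale is independent of $T$,
because $I$ must approach its vacuum value as $x\to0$. No infrared regulator is
needed.

Let us define
\be
\nu=\frac{\xi e^2}{16\pi^2},\qquad
\kappa=2\pi\nu T=\frac{\xi e^2T}{8\pi},\qquad
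Z=\Big(\frac{2\pi T}{\sigma}\Big)^{2\nu},
\ee
\be
\chi(u)=(1+e^{-2\pi Tu})^{-\nu},\qquad \phi(u)=\chi(u)-1 .
\ee
The argument of the logarithm in (\ref{eq:I}) has no zero for $0<\re\tau<\beta$. We
can therefore put $\tau=\beta/2+it$ and use (\ref{eq:VG}), which gives
\be
V_\xi+\tilde V_\xi=F\,(V_0+\tilde V_0),    \label{eq:W}
\ee
\be
F=Z\,(2\cosh2\pi Tt+2\cosh2\pi Tr)^{-\nu}=Z\,e^{-\kappa t}\chi(t-r)\chi(t+r).
\label{eq:F}
\ee
We take $|\kappa|\le T/2$, that is, $|\xi|e^2\le4\pi$. Then
\be
|\phi(u)|\le Ce^{-2\pi Tu}\ \ (u\ge0),\qquad
\chi(u)+|\phi(u)|\le Ce^{T|u|/2}\ \ (u\le0),\qquad
F\le Ce^{T(|t|+r)/2}.      \label{eq:phibound}
\ee

\section{Equation Governing Gauge Dependence to All Orders} \label{sec:gov}

Equation (\ref{eq:W}) mixes the retarded and the advanced functions. To separate
them we use (\ref{eq:F}) to write
\be
Z^{-1}e^{\kappa t}V_\xi=V_0+\phi(t-r)V_0+\varepsilon,     \label{eq:split}
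\ee
\be
\varepsilon=\chi(t-r)\phi(t+r)V_0+Z^{-1}e^{\kappa t}(V_\xi-FV_0).  \label{eq:eps}
\ee
We first show that
\be
|\varepsilon|\le C\,w(r)\,e^{-T(|t|+r)}.     \label{eq:epsbound}
\ee
For $t\le0$, both $V_0$ and $V_\xi$ are bounded by $Cwe^{-2T(|t|+r)}$. By
(\ref{eq:phibound}), their coefficients in (\ref{eq:eps}) are bounded by
$Ce^{T(|t|+r)}$, and (\ref{eq:epsbound}) follows. For $t\ge0$, the first term of
(\ref{eq:eps}) is bounded by $Cwe^{\eta t-2\pi T(t+r)}$. In the second term,
(\ref{eq:W}) allows us to replace $V_\xi-FV_0$ by $F\tilde V_0-\tilde V_\xi$, to which
the previous estimate applies. This proves (\ref{eq:epsbound}). The Fourier
transform of $\varepsilon$ is therefore analytic in the region
\be
{\cal B}:\qquad |\im\omega|<T,\quad|\im k|<T .
\ee

The term $\phi(t-r)V_0$ is concentrated near the light cone, and it need not decay
along the cone. Its transform is worked out in Appendix~\ref{app:R}. Let
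$\hat S_0^{(0)}$ and $\hat S_0^{(1)}$ be the parts of $\hat S_0$ even and odd in $k$, and
put
\be
Y_\ell(\omega,k)=\Big(k\frac{\partial}{\partial k}+\ell+1\Big)\hat S_0^{(\ell)}(\omega,k),
\qquad \ell=0,1.     \label{eq:Y}
\ee
For $\eta+|\im k|<\im\omega<T$, where $\eta$ refers from now on to the reference
gauge, the transform of (\ref{eq:split}) is
\be
Z^{-1}\hat S_\xi(\omega-i\kappa,k)=\hat S_0(\omega,k)+R(\omega,k)+E(\omega,k).
\label{eq:gov}
\ee
Here {\it $E$ is analytic throughout $\cal B$}, and
\be
R(\omega,k)=\int_{-1}^1dx\,\big[H_0(\omega-kx,\omega)+xH_1(\omega-kx,\omega)\big],
\label{eq:R}
\ee
\be
H_\ell(p,\omega)=\int_{\im q=3T/2}\frac{dq}{2\pi}\,\hat\phi(\omega-q)\,Y_\ell(q,q-p),
\label{eq:H}
\ee
\be
\hat\phi(s)=\frac{\Gamma(-is/2\pi T)\,\Gamma(\nu+is/2\pi T)}{2\pi T\,\Gamma(\nu)}.
\label{eq:phihat}
\ee
The functions $H_\ell$ are analytic for $\eta<\im p<2T$, $|\im\omega|<T$. The domain
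of absolute convergence of (\ref{eq:Shat}) is convex, so the LHS of (\ref{eq:gov}) is
the analytic continuation of the propagator in the gauge $\xi$.

Equation (\ref{eq:gov}) governs the gauge dependence to all orders. It also holds
separately at each order of a loop expansion, including a gauge-invariant resummed
one. This is because (\ref{eq:lkf}) does, and because the Taylor coefficients in
$\nu$ of $\phi$, $\chi$ and $F$ also obey (\ref{eq:phibound}).

On changing the variable in (\ref{eq:R}) to $p=\omega-kx$, we obtain
\be
k^2R=A_++A_-,\qquad
A_\pm=\pm\int_{iT}^{\omega\pm k}dp\,\big[kH_0(p,\omega)+(\omega-p)H_1(p,\omega)\big].
\label{eq:A}
\ee
Causality guarantees the analyticity of the propagator only when $\im(\omega+k)$ and
$\im(\omega-k)$ both exceed $\eta$. {\it Within $\cal B$, each $A_\pm$ needs only the
one condition $\im(\omega\pm k)>\eta$.} The proof of gauge independence rests on
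this property.

\section{Gauge Independence of the Dispersion Relation at Arbitrary Momentum}
\label{sec:proof}

Consider the difference
\be
D(\omega,k)=Z^{-1}\hat S_\xi(\omega-i\kappa,k)-\hat S_0(\omega,k)=R+E .
\ee
We give two conditions, either of which makes $D$ analytic on the mass shell.

The first is local. Choose a real $k_*$, a frequency $\omega_*$ with
$\im\omega_*\ge\eta$, a velocity $0\le v<1$, and a radius $0<d\le T-\im\omega_*$.

\medskip\noindent
(A) {\it If $\hat S_0(\omega,k)$ and $\hat S_\xi(\omega-i\kappa,k)$ continue
analytically to the wedge}
\be
|\omega-\omega_*|<d,\qquad|k-k_*|<d,\qquad \im(\omega-\omega_*)>v\,|\im k|,
\label{eq:wedge}
\ee
{\it then $D$ continues analytically to the full neighbourhood}
\be
|\omega-\omega_*|+|k-k_*|<\tfrac15(1-v)\,d.      \label{eq:nbhd}
\ee

\medskip\noindent
The proof is given in Appendix~\ref{app:local}.

The hypothesis of (A) says that the singularities move slower than light. To see
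this, suppose that the only singularities of the two functions within the two discs
in (\ref{eq:wedge}) lie on curves $\omega=g(k)$ with $|g'(k)|\le v$, any cuts being
drawn downwards. For real $k$ we have $\im g\le\eta$, by Sec.~\ref{sec:gov}. So for
complex $k$ we have $\im g\le\eta+v|\im k|$, and the curves miss the wedge. No
relation between the curves in the two gauges is assumed.

The neighbourhood (\ref{eq:nbhd}) reaches a singularity if $|g(k_*)-\omega_*|$ is less
than $(1-v)d/5$. This is what we mean by a narrow singularity. At a fixed order of
resummed perturbation theory the mass-shell singularities lie on the real
leading-order curve, and $\eta$ may be taken arbitrarily small. Narrowness is then
automatic.

The second condition refers to the reference gauge alone, and it yields the
existence of the continuation in the other gauges. Let $\cal P$ be a simply connected
domain of the $p$ plane containing the strip $\eta<\im p<2T$.

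\medskip\noindent
(B) {\it Suppose that for every $q$ with $\im q=3T/2$ the functions $S_0(q,\pm(q-p))$
continue analytically in $p$ to $\cal P$, and that they are bounded by a power of
$|q|$, uniformly on compact subsets of $\cal P$. Then $D$ continues analytically to
those points of $\cal B$ at which both $\omega+k$ and $\omega-k$ lie in $\cal P$.}

\medskip\noindent
To prove this, note that at fixed $\omega=q$ the operator $k\,\partial/\partial k$ is
$-(q-p)\,\partial/\partial p$. By Cauchy's estimate, $Y_\ell(q,q-p)$ is analytic in
$\cal P$ and is bounded by a power of $|q|$ times $1/|\cosh(\beta q/2)|$. The kernel
$\hat\phi$ is bounded on the contour. So (\ref{eq:H}) converges exponentially and
continues $H_\ell$ to all $p\in{\cal P}$. Taking the paths in (\ref{eq:A}) inside
$\cal P$ continues $R$ for $k\neq0$, and (\ref{eq:R}) shows that $k=0$ is a regular
point.

In Appendix~\ref{app:htl} we verify that the leading-order high-temperature
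propagator meets the hypothesis of (B) with a domain $\cal P$ containing every real
$p\neq0$. This covers both the electron and the plasmino branch at every momentum.

Wherever $D$ is analytic, its two terms have the same singular part. A pole of any
order, or a branch point, of $S_0$ at $\Omega_0(k)$ therefore appears in $S_\xi$ at
$\Omega_0(k)-i\kappa$, and conversely. This is (\ref{eq:main}). Since $\kappa$ is real,
{\it under either (A) or (B) the dispersion relation is exactly gauge independent}:
\be
\omega_{R,\xi}(k)=\omega_{R,0}(k),\qquad
\gamma_\xi(k)=\gamma_0(k)+\frac{\xi e^2T}{4\pi}.     \label{eq:result}
\ee
Differences of damping rates, between two momenta or between two branches, are gauge
independent as well. For a simple pole, the residues ${\cal R}$ of $S$ are related by
\be
{\cal R}_\xi(k)=\Big(\frac{2\pi T}{\sigma}\Big)^{\xi e^2/8\pi^2}\,
\frac{\cosh[\beta(\Omega_0-i\kappa)/2]}{\cosh(\beta\Omega_0/2)}\;{\cal R}_0(k).
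\label{eq:residue}
\ee
This factor is finite, unlike the one found with a regulator \cite{rebhan}. There is
no conflict between the two results. With an infrared cut-off, $I$ stays bounded at
large times and the factor $e^{-\kappa t}$ is absent \cite{zhai,bi}.

We can now write the all-orders form of Eq.~(45) of Ref.~\cite{mitra}. Each order of
perturbation theory is a polynomial in $\nu$. The terms of (\ref{eq:gov}) linear in
$\nu$, projected on the first term of (\ref{eq:f}), give
\be
\frac{\partial f}{\partial\xi}=i\,\frac{e^2T}{8\pi}\frac{\partial f}{\partial\omega}
-\frac{e^2}{16\pi^2}\,f\,\Big[2\ln\frac{2\pi T}{\sigma}
-i\pi\tanh\frac{\beta\omega}{2}+Xf\Big].      \label{eq:nielsen}
\ee
Here $\nu X$ is the corresponding projection of $D\cosh(\beta\omega/2)$ to first order
in $\nu$. It is regular on the mass shell under (A) or (B). Thus $f$ factors out of
everything except one term, which is known exactly. At one loop that term is purely
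imaginary, which is why it does not appear in a study of $\re\Sigma$.

The exact propagator of a fast electron is believed to have a sharp peak but no pole
\cite{bi,weldon2}. In that case there is no $\Omega(k)$ to which (\ref{eq:result})
could refer. Equation (\ref{eq:gov}) still holds, and it gives the line shape in the
gauge $\xi$ as the displaced line shape of the reference gauge plus $R+E$.

\section{Gauge Independence of the Effective Mass, and Comparison with Loop
Calculations} \label{sec:mass}

From here on the electron mass and the chemical potential are zero. The point $k=0$
is included in both (A) and (B). The leading-order group velocities there are
$\pm1/3$, and the light cone is at a distance $M_0\gg e^2T$. So (\ref{eq:result}) gives
{\it the gauge independence of the effective mass at every order at which it is
defined by an isolated singularity}. Let us see how this fits with the gauge
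dependence found at one and two loops.

We first take $S_0$ to be the free propagator. This sums all the terms $(\xi e^2)^n$
of the full one. In Appendix~\ref{app:closed} the coefficient of $\gamma^0$ is found to
be
\be
\tfrac14{\rm Tr}\,\gamma^0S_\xi=\frac{N}{4k}\left[
\frac{(\omega+k)\,g_F(\omega+k)\,g_B(\omega-k)}{\omega-k+i\kappa}-(k\to-k)\right],
\label{eq:closed}
\ee
where $N=Z\,\Gamma(1-\nu)/\Gamma(2+\nu)$ and, with $y=-ip/4\pi T$,
\be
g_F(p)=\frac{\Gamma(\frac12+y+\frac\nu2)}{\Gamma(\frac12+y-\frac\nu2)},\qquad
g_B(p)=\frac{\Gamma(1+y+\frac\nu2)}{\Gamma(1+y-\frac\nu2)} .
\ee
As $T\to0$, (\ref{eq:closed}) becomes the free result multiplied by
$(-K^2/4\sigma^2)^\nu\,\Gamma(1-\nu)/\Gamma(2+\nu)$, which is the familiar vacuum power
law \cite{br}. At $k=0$ it gives the whole propagator:
\be
S_\xi(\omega,0)=\gamma^0N g_F(\omega)g_B(\omega)\left[\frac{1}{\omega+i\kappa}
-\frac{i\kappa}{2(\omega+i\kappa)^2}
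+\frac{\omega}{2(\omega+i\kappa)}\frac{d}{d\omega}\ln\frac{g_F}{g_B}\right].
\label{eq:closed0}
\ee
The simple pole has turned into a double pole. {\it The conclusion of (A) is therefore
false for a singularity moving with the speed of light}, as the free pole does.

The term of (\ref{eq:closed0}) linear in $\nu$ gives the gauge dependent part of the
one-loop self-energy at any temperature. With $\Psi=\Gamma'/\Gamma$ and
$y=-i\omega/4\pi T$,
\begin{align}
\gamma^0\Sigma_\xi(\omega,0)=-\frac{3i\kappa}{2}+\nu\omega\Big[&\,2\ln\frac{2\pi T}{\sigma}
+2\gamma_E-1+\Psi(\tfrac12+y)+\Psi(1+y)\nonumber\\
&+\frac y2\Big(\Psi'(\tfrac12+y)-\Psi'(1+y)\Big)\Big].    \label{eq:oneloop}
\end{align}
For $\omega\ll T$ the square bracket is $2\ln(\pi T/\sigma)-1$. It contributes
$\xi e^2M^2\ln(T/\sigma)/8\pi^2$ to the equation for $M^2$, which is the term found in
Ref.~\cite{mitra}. (The scale used there differs from ours by a constant factor.)

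Now the LKF factor depends on $\sigma$ only through $Z$, and $Z^{-1}$ multiplies the
whole of $f=\omega-M_0^2/\omega+\cdots$. So the logarithm occurs in the combination
\be
\Big(1-\frac{\xi e^2}{8\pi^2}\ln\frac T\sigma+\cdots\Big)(M^2-M_0^2+\cdots)=0 .
\ee
The two-loop term which cancels it is $-\xi e^4T^2\ln(T/\sigma)/64\pi^2$, in line with
Ref.~\cite{cm}. All the higher powers of the logarithm coming from $Z$ drop out in the
same way.

The first term of (\ref{eq:oneloop}) is $-3i\kappa/2$, whereas the factor
$e^{-\kappa t}$ alone would give $-i\kappa$. The excess comes from $R$. As a check on
(\ref{eq:gov}), let us evaluate $R$ to leading order for soft time-like momenta. In
(\ref{eq:H}) we then have $|q|\ge3T/2$ and $p\sim eT$, so by the usual power counting
$S_0$ may be replaced by the free propagator. The dominant terms are
\be
Y_0\simeq\frac{\gamma^0\,q}{2p^2\cosh(\beta q/2)},\qquad
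Y_1\simeq-\frac{\gamma^3\,q}{2p^2\cosh(\beta q/2)} .
\ee
For $\omega\ll T$, and to first order in $\nu$,
\be
\int\frac{dq}{2\pi}\,\frac{q\,\hat\phi(\omega-q)}{\cosh(\beta q/2)}
\simeq-2i\int du\,\phi'(u)h(u)\simeq-\frac{i\kappa}{2},
\ee
since the even part of $\phi'\simeq\kappa/(1+e^{2\pi Tu})$ is $\kappa/2$ and
$\int h\,du=1/2$. Equation (\ref{eq:nielsen}) then gives the gauge dependent part of $f$
at order $e^2T$:
\be
\delta f=i\kappa\left[\frac{\partial f}{\partial\omega}
+\frac{f^2}{4}\int_{-1}^1dx\,\frac{1+x}{(\omega-kx)^2}\right].    \label{eq:nlo}
\ee
With the tree-level $f=\omega-k$ this is
\be
\delta f=\frac{i\kappa}{2}\left[1+\frac\omega k
-\frac{(\omega-k)^2}{2k^2}\ln\frac{\omega+k}{\omega-k}\right],
\ee
which reproduces the terms of order $T$ in the one-loop result, Eq.~(15) of
Ref.~\cite{wang}. With $k=0$ and $f=\omega-M_0^2/\omega$ it is
\be
\delta f=\frac{i\kappa}{2}\Big(3+\frac{M_0^4}{\omega^4}\Big),    \label{eq:three}
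\ee
which agrees with Eq.~(6) of Ref.~\cite{rebhan} when the cut-off used there is removed.

At $\omega=M_0$ we have $\delta f=2i\kappa$ and $\partial f/\partial\omega=2$, so the pole
moves by $-i\kappa$. The last term of (\ref{eq:three}) is of three-loop order in the
unresummed expansion. More generally, the term $Xf^2$ in (\ref{eq:nielsen}) vanishes on
the mass shell only when at least three consecutive loop orders are added. The gauge
dependence of a two-loop truncation \cite{ms} is thus compatible with
(\ref{eq:result}).

\section{Conclusions} \label{sec:concl}

We have obtained an exact equation for the gauge dependence of the retarded electron
propagator at finite temperature. Apart from known factors and an analytic term, a
change of covariant gauge consists of an imaginary shift of the frequency and a
contribution from the light cone. We have proved that the latter is regular at any
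narrow, isolated singularity moving slower than light.

The dispersion relation is therefore gauge independent to all orders, without an
infrared regulator and without restriction to limiting values of the momentum. The
gauge dependence of the damping rate and of the residue is given exactly by
(\ref{eq:result}) and (\ref{eq:residue}). The gauge dependent logarithm in the one-loop
effective mass belongs to the residue.

The proof assumes the bound (\ref{eq:bound}) and the hypothesis of either (A) or (B). We
have checked the hypothesis of (B) explicitly only for the leading-order propagator, and
we have not shown that the exact propagator has a pole. The argument relies on
(\ref{eq:lkf}), and so it does not extend as it stands to non-Abelian theories.

\appendix
\section*{Appendices}

\section{Calculation of the Contribution from the Light Cone} \label{app:R}

In this appendix we derive (\ref{eq:R})--(\ref{eq:phihat}).

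Under rotations the Dirac matrices carry only spins $0$ and $1$. Rotational invariance
therefore gives $V_0=V^{(0)}(t,r)+n_jV^{(1)}_j(t,r)$, where $\vec n=\vec x/r$. Of the
second term only $V^{(1)}\equiv V^{(1)}_3$ survives the azimuthal integration in
(\ref{eq:Shat}), so that
\be
\hat S_0^{(\ell)}=-4\pi i\int dt\int_0^\infty dr\,r^2\int_{-1}^1dx\,x^\ell
e^{i\omega t-ikrx}\,V^{(\ell)}(t,r).     \label{eq:partial}
\ee
Acting on $x^\ell e^{-ikrx}$, the operator in (\ref{eq:Y}) gives
$\partial_x(x^{\ell+1}e^{-ikrx})$. The integral of this over $x$ is
$e^{-ikr}+(-1)^\ell e^{ikr}$. We now put $\omega=q$, $k=q-p$, and use the variable
$u=t-r$ in the first term and $u=t+r$ in the second. This gives
\be
Y_\ell(q,q-p)=\int du\,e^{iqu}\big[L^+_\ell(p,u)+(-1)^\ell L^-_\ell(p,u)\big],
\label{eq:YL}
\ee
\be
L^\pm_\ell(p,u)=-4\pi i\int_0^\infty dr\,r^2e^{\pm ipr}\,V^{(\ell)}(u\pm r,r).
\ee
For any $c$ between $T$ and $2T$, the exponent in (\ref{eq:bound}) is at most
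$\eta r+c(t-r)$. Hence $L^+_\ell$ is analytic for $\im p>\eta$, and $L^-_\ell$ is
analytic for $\im p<2c-\eta$. In these regions both are bounded by $Ce^{cu}$, locally
uniformly in $p$. Since $\eta<T$, we have $2c-\eta>2T$ for all $c$ close to $3T/2$, on
either side. So (\ref{eq:YL}) converges absolutely for $\im q=3T/2$ and
$\eta<\im p<2T$.

By (\ref{eq:phibound}), the function $e^{(i\omega+3T/2)u}\phi(u)$ decays exponentially in
both directions when $|\im\omega|<T$. Parseval's formula then gives
\be
\int du\,e^{i\omega u}\phi(u)\big[L^+_\ell+(-1)^\ell L^-_\ell\big]
=\int_{\im q=3T/2}\frac{dq}{2\pi}\,\hat\phi(\omega-q)Y_\ell(q,q-p)=H_\ell(p,\omega),
\label{eq:parseval}
\ee
where $\hat\phi(s)=\int du\,e^{isu}\phi(u)$ for $-2\pi T<\im s<-|\kappa|$. The substitution
$z=e^{-2\pi Tu}$ turns $\hat\phi$ into a subtracted beta integral, whose value is
(\ref{eq:phihat}). The LHS of (\ref{eq:parseval}) shows that $H_\ell$ has the analyticity
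stated in Sec.~\ref{sec:gov}.

The transform of $\phi(t-r)V_0$ is obtained by inserting $\phi(t-r)$ in
(\ref{eq:partial}). It equals
\be
\sum_{\ell=0,1}\int_{-1}^1dx\,x^\ell\int du\,e^{i\omega u}\phi(u)\,L^+_\ell(\omega-kx,u).
\ee
By (\ref{eq:parseval}), this differs from $R$ only by the terms containing $L^-_\ell$.
These are analytic in $\cal B$, where $\im(\omega-kx)<2T$. Together with the transform of
$\varepsilon$ they make up $E$.

\section{Proof of the Local Statement (A)} \label{app:local}

We use Bochner's tube theorem \cite{hormander}: a function analytic on
$\mathbb R^n+iB$, with $B$ open and connected, extends analytically to
$\mathbb R^n+iB'$, where $B'$ is the convex hull of $B$.

Put $s=\omega-\omega_*$ and $l=k-k_*$. The two discs in (\ref{eq:wedge}) lie within
$\cal B$. So by (\ref{eq:gov}) and the hypothesis, the sum $A_++A_-=k^2(D-E)$ continues
to the wedge. Introduce the coordinates
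\be
z_1=s+l,\qquad z_2=s+vl,
\ee
and let $U$ be the region $|z_1|,|z_2|<d_1$, where $d_1=(1-v)d/2$. Since
$l=(z_1-z_2)/(1-v)$ and $s=(z_2-vz_1)/(1-v)$, we have $|s|,|l|<d$ in $U$.

The function $A_+$ is analytic in the part of $U$ where $\im z_1>0$. On the open set
\be
O=U\cap\{\im s>v|\im l|,\ \im(s-l)>0\}
\ee
both $A_++A_-$ and $A_-$ are analytic, and we define $A_+$ there as their difference. The
two definitions overlap where $\im s>|\im l|$. They agree there, since (\ref{eq:gov}) and
(\ref{eq:A}) hold in that region without any continuation. A point of $U$ with
$\im z_2>0\ge\im z_1$ has $\im l<0$, and so it belongs to $O$. Thus $A_+$ is analytic at
all points of $U$ where at least one of $\im z_1$, $\im z_2$ is positive.

The substitution $z_j=d_1\tanh(\zeta_j/2)$ maps each disc onto the strip
$|\im\zeta_j|<\pi/2$, and the upper half of the disc onto the upper half of the strip. In
these variables $A_+$ is analytic in a tube whose base is a square with one quadrant
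removed. The convex hull of this base contains the square $|\im\zeta_j|<\pi/4$, and
$A_+$ extends to the tube over it. Since $|\im\zeta_j|\le2\arctan(|z_j|/d_1)$, it follows
that $A_+$ is analytic for $|z_1|,|z_2|<d_1\tan(\pi/8)$. This region contains
(\ref{eq:nbhd}), because $|z_j|\le|s|+|l|$ and $\tan(\pi/8)>2/5$.

The same argument with $l\to-l$ applies to $A_-$. Hence $k^2R$ is analytic in
(\ref{eq:nbhd}). If this region meets $k=0$, it does so in a disc centred at $s=0$. In
the upper half of that disc $R$ is analytic by (\ref{eq:R}), so $k^2R$ and its first
derivative in $k$ vanish there. They therefore vanish on the whole disc. So $R$, and with
it $D$, is analytic in (\ref{eq:nbhd}).

\section{Condition (B) for the Leading-Order Propagator} \label{app:htl}

To leading order in $T$ \cite{weldon},
\begin{align}
f(\omega,\pm k)&=\omega\mp k-\frac{M_0^2}{2}\int_{-1}^1dx\,\frac{1\mp x}{\omega-kx}
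\label{eq:htl1}\\
&=\omega\mp k\mp\frac{M_0^2}{k}-\frac{M_0^2}{2k}\Big(1\mp\frac\omega k\Big)
\ln\frac{\omega+k}{\omega-k}.    \label{eq:htl2}
\end{align}
Put $\omega=q$ and $k=q-p$, with $\im q=3T/2$, $0\le\im p<2T$ and $p\neq0$. Then
\be
\omega-kx=\tfrac12\big[(1-x)(2q-p)+(1+x)p\big]
\ee
has a positive imaginary part for $x<1$. By (\ref{eq:htl1}), both functions $f$ have
strictly positive imaginary parts, and so they do not vanish.

Now fix a real $p_0\neq0$. The logarithm in (\ref{eq:htl2}) is $\ln(2q-p)-\ln p$. For $p$
near $p_0$, the quantities $q-p$ and $2q-p$ have imaginary parts greater than $T$. So both
functions continue analytically to a disc about $p_0$ which does not depend on $q$. As
$|q|\to\infty$ we have $f(q,q-p)\to p$ and $f(q,p-q)/q\to2$, uniformly on this disc. On
the remaining compact range of $q$, the functions are continuous and are non-zero at
$p=p_0$. On a smaller disc they are therefore bounded away from zero, uniformly in $q$.

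The same compactness argument applies inside the strip $0<\im p<2T$. So the hypothesis of
(B) holds with ${\cal P}=\{-\delta(\re p)<\im p<2T\}$, for a continuous function
$\delta\ge0$ which vanishes only at the origin. Both branches of the leading-order
dispersion relation have $\omega>|k|$, and so on them $\omega\pm k$ lie in $\cal P$.

\section{Summation of the Highest Powers of the Gauge Parameter} \label{app:closed}

Here we derive (\ref{eq:closed}). The integrals involved are those familiar from thermal
correlators in two-dimensional conformal field theory.

Let $u_1=t-r$, $u_2=t+r$ and $s_j=2\sinh\pi Tu_j$. For the free massless field,
\be
V_0+\tilde V_0=\rlap/\partial\,\frac{h(u_1)-h(u_2)}{4\pi r}.
\ee
The anticommutator $\rho_\xi$ is the sum of the two boundary values of (\ref{eq:W}) at
$t\pm i\beta/2$. At these points $h(u_j)$ becomes $\mp iT/s_j$. Outside the light cone $F$
has the same value at both, and the two terms cancel. Inside the forward cone $F$ becomes
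$Ze^{\mp i\pi\nu}(s_1s_2)^{-\nu}$. The coefficient $\rho^0$ of $\gamma^0$ is then given by
\be
r\rho^0=-\frac{ZT\sin\pi\nu}{2\pi(1+\nu)}
\left[s_2^{-\nu}\,\frac{d}{du_1}s_1^{-1-\nu}-(1\leftrightarrow2)\right].
\label{eq:rho0}
\ee
For $\re\nu<-2$ the boundary values are continuous across the cone, and there are no
further terms. The distribution $\theta(t)\rho_\xi$ has scaling degree $3+2\nu$ at the
origin and is analytic in $\nu$ for $\re\nu<1/2$. We may therefore calculate for
$\re\nu<-2$ and large $\im\omega$, and continue the result.

Extending (\ref{eq:rho0}) as an odd function of $r$, we have
\be
\tfrac14{\rm Tr}\,\gamma^0S_\xi=\frac{\pi}{k}\int_0^\infty du_1\int_0^\infty du_2\,
e^{i(\omega+k)u_1/2+i(\omega-k)u_2/2}\;r\rho^0 .
\ee
Each term factorizes into integrals of the form
\be
J_\lambda(p)=\int_0^\infty du\,\frac{e^{ipu/2}}{(2\sinh\pi Tu)^{\lambda}}
=\frac{\Gamma(1-\lambda)\,\Gamma(y+\lambda/2)}{2\pi T\,\Gamma(1+y-\lambda/2)},\qquad
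y=-\frac{ip}{4\pi T}.
\ee
After one integration by parts,
\be
\tfrac14{\rm Tr}\,\gamma^0S_\xi=\frac{iZT\sin\pi\nu}{4(1+\nu)k}
\Big[(\omega+k)J_{1+\nu}(\omega+k)J_\nu(\omega-k)-(k\to-k)\Big].
\ee
Finally we use $\Gamma(-\nu)\sin\pi\nu=-\pi/\Gamma(1+\nu)$ and
$\Gamma(y+\nu/2)=4\pi iT\,\Gamma(1+y+\nu/2)/(p+i\kappa)$, which give (\ref{eq:closed}). At
$\nu=0$ it reduces to $\omega/(\omega^2-k^2)$, as it should.

\begin{thebibliography}{99}
\bibitem{weldon} V. V. Klimov, Sov. J. Nucl. Phys. {\bf 33}, 934 (1981);
H. A. Weldon, Phys. Rev. D {\bf 26}, 2789 (1982).
\bibitem{mitra} I. Mitra, Phys. Rev. D {\bf 62}, 045023 (2000), hep-ph/9905362.
\bibitem{wang} S.-Y. Wang, Phys. Rev. D {\bf 70}, 065011 (2004), hep-ph/0406002.
\bibitem{cm} M. E. Carrington and E. Mottola, Nucl. Phys. {\bf A785}, 142 (2007).
\bibitem{ms} E. Mottola and Zs. Sz\'ep, Phys. Rev. D {\bf 81}, 025014 (2010),
arXiv:0907.4159.
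\bibitem{cgp} M. E. Carrington, A. Gynther and D. Pickering, {\it The fermion mass at
next-to-leading order in the HTL effective theory}, arXiv:0805.0170.
\bibitem{hataei} A. Hataei, {\it Hard-region fermion self-energy and fermion--photon
vertex in thermal QED through two loops}, arXiv:2606.27137.
\bibitem{kkr} R. Kobes, G. Kunstatter and A. Rebhan, Phys. Rev. Lett. {\bf 64}, 2992
(1990); Nucl. Phys. {\bf B355}, 1 (1991).
\bibitem{bks} R. Baier, G. Kunstatter and D. Schiff, Phys. Rev. D {\bf 45}, R4381 (1992).
\bibitem{rebhan} A. Rebhan, Phys. Rev. D {\bf 46}, 4779 (1992), hep-ph/9204210.
\bibitem{bi} J.-P. Blaizot and E. Iancu, Phys. Rev. D {\bf 55}, 973 (1997),
hep-ph/9607303; Phys. Rev. D {\bf 56}, 7877 (1997), hep-ph/9706397.
\bibitem{zhai} C. Zhai, {\it Gauge-fixing parameter dependence of two-point gauge variant
correlation functions}, hep-ph/9512283.
\bibitem{lkf} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP {\bf 2}, 69 (1956);
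E. S. Fradkin, Sov. Phys. JETP {\bf 2}, 361 (1956). For finite temperature see
E. S. Fradkin, in {\it Quantum Field Theory and Hydrodynamics}, Proc. Lebedev Phys. Inst.
{\bf 29} (Consultants Bureau, New York, 1967).
\bibitem{oliva} D. Oliva Ag\"uero, H. P\'erez Rojas, A. P\'erez Mart\'\i nez and
A. Am\'ezaga Hechavarr\'\i a, {\it Gauge independence and relativistic electron dispersion
equation in dense media}, hep-ph/9804220.
\bibitem{weldon2} H. A. Weldon, {\it The electron thermal propagator at $p\gg T$: An entire
function of $p_0$}, hep-ph/0309322.
\bibitem{br} A. Bashir and A. Raya, Phys. Rev. D {\bf 66}, 105005 (2002), hep-ph/0206277.
\bibitem{hormander} L. H\"ormander, {\it An Introduction to Complex Analysis in Several
Variables}, 3rd ed. (North-Holland, Amsterdam, 1990), Theorem 2.5.10.
\end{thebibliography}

\end{document}
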